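\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\N}{{\mathbb{N}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\Ch}{{\mathcal C}}
\newcommand{\Dh}{{\mathcal D}}
\newcommand{\Eh}{{\mathcal E}}
\newcommand{\Fh}{{\mathcal F}}
\newcommand{\Gh}{{\mathcal G}}
\newcommand{\Hh}{{\mathcal H}}
\newcommand{\Jh}{{\mathcal J}}
\newcommand{\Kh}{{\mathcal K}}
\newcommand{\Oh}{{\mathcal O}}
\newcommand{\Th}{{\mathcal T}}
\newcommand{\Uh}{{\mathcal U}}
\newcommand{\Vh}{{\mathcal V}}
\newcommand{\Wh}{{\mathcal W}}
\newcommand{\Zh}{{\mathcal Z}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\ep}{{\varepsilon}}

\newcounter{para}[section]
\renewcommand{\thepara}{\thesection.\arabic{para}}
\newcommand{\bn}{\par\medskip\refstepcounter{para}\noindent\thepara\ }
\newcommand{\en}{\par}
\newenvironment{thms}{\noindent{\sc Theorem:}\ \itshape}{\par}
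\newenvironment{lms}{\noindent{\sc Lemma:}\ \itshape}{\par}
\newenvironment{props}{\noindent{\sc Proposition:}\ \itshape}{\par}
\newenvironment{dfs}{\noindent{\sc Definition:}\ \itshape}{\par}
\newenvironment{nproof}
{\begin{trivlist}\item[]{\sc Proof:} }
{\hbox{}\nobreak\hfill\quad\hbox{$\square$}\end{trivlist}}

\begin{document}

\title[$\Ch_0(X)$-algebras, $\Dh$-stability and property C]
{\sc $\Ch_0(X)$-algebras, $\Dh$-stability \\ and Haver's property C}
\author{Claude}
\date{Autonomous unpublished manuscript}


\setcounter{section}{-1}

\begin{abstract}
We determine the base spaces over which absorption of a strongly
self-absorbing $C^*$-algebra $\Dh$ can be tested fibrewise. For a compact
metrizable space $X$, every separable $\Ch(X)$-algebra with $\Dh$-stable fibres
is $\Dh$-stable if and only if $X$ has Haver's property C. This gives the optimal
form of a theorem of Hirshberg, R{\o}rdam and Winter, who assumed $X$ to be
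finite-dimensional. Over every compact metrizable space without property C we
construct a unital continuous field whose fibres are simple and $\Oh_2$-stable,
and which is not even $\Zh$-stable. Property C also turns out to be necessary and
sufficient for stability to pass from the fibres to the algebra. The main tool
produces open covers of $X$ from injective families of matrices of noncommutative
polynomials.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
The subject of this paper is the passage of tensorial absorption from the fibres
of a $\Ch_0(X)$-algebra to the algebra itself. Following \cite{TW}, a separable
unital infinite-dimensional $C^*$-algebra $\Dh$ is called \emph{strongly
self-absorbing} if some isomorphism $\Dh\to\Dh\otimes\Dh$ is approximately
unitarily equivalent to the first factor embedding. A $C^*$-algebra $A$ is
\emph{$\Dh$-stable} if $A\cong A\otimes\Dh$. The Jiang--Su algebra $\Zh$ and the
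Cuntz algebra $\Oh_2$ are the two extreme cases: $\Oh_2$-stability implies
$\Dh$-stability for every $\Dh$, which in turn implies $\Zh$-stability.

Hirshberg, R{\o}rdam and Winter proved in \cite[Theorem~4.6]{HRW} that a separable
$\Ch_0(X)$-algebra with $\Dh$-stable fibres is $\Dh$-stable when $X$ has finite
covering dimension, extending work of Blanchard and Kirchberg (\cite{BK}). Their
additional hypothesis that $\Dh$ be $K_1$-injective is automatic by
\cite{Winter}. They obtained the same conclusion for stability
(\cite[Proposition~3.4]{HRW}). The theorem was followed by a trivialization
theorem for fields with fibre $\Dh$ (\cite{DW}), and by versions for group actions
(\cite{FG}) and for inclusions (\cite{Sar}), all over finite-dimensional spaces.
Some hypothesis on $X$ is needed. There are counterexamples over $\prod_\N S^2$
(\cite[Examples~4.7 and 4.8]{HRW}) and over the Hilbert cube (\cite{Dad}),
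detected by $K$-theory or by Euler classes. (For comparison, proper infiniteness
of the unit has recently been shown not to pass from the fibres even over an
interval, see \cite{RRT}.)

Our main result, Theorem~\ref{main}, identifies the exact hypothesis. It is
Haver's covering property C (\cite{Haver,AG}), and it does not depend on $\Dh$:
\emph{for a locally compact metrizable space $X$, all separable
$\Ch_0(X)$-algebras with $\Dh$-stable fibres are $\Dh$-stable if and only if every
compact subset of $X$ has property C.} Property C holds for all compact metrizable
spaces which are countable unions of finite-dimensional subspaces, and for others
as well (\cite{Pol}). When it fails, the theorem of \cite{HRW} fails in a strong
form: \emph{every compact metrizable space without property C carries a separable
unital continuous field with simple $\Oh_2$-stable fibres which is not
$\Zh$-stable.} In Theorem~\ref{stability} we show that the same class of spaces
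answers the question for stability. Our counterexamples are built from full free
products. We do not know whether every space without property C carries a nuclear
one.

For sufficiency we patch approximately central maps as in \cite{HRW}, arranging
that the accuracy required of the $n$-th map does not depend on how many maps
follow it. Necessity is the harder part. The failure of property C is a statement
about open covers, and it provides no characteristic class to work with. We
therefore have to recover open covers directly from Cuntz comparison. This is done
in Proposition~\ref{inertia}. An injective family of matrices of noncommutative
polynomials has a continuous family of Hermitian matrices certifying its
injectivity, and the numbers of positive eigenvalues of these matrices define the
cover.

Several ingredients are borrowed. The certificates come from the separation
argument behind the noncommutative Positivstellensatz (\cite{HM}) and the diagonal
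scaling theorems of robust control (see \cite{BGH}). The relations in Section~2
are those of a separated graph (\cite{AraG}), and Proposition~\ref{inertia} was
suggested by Bergman's description of projective modules over the corresponding
rings (\cite{Berg}). The use of the join of two copies of $\Dh$ follows
\cite{DW,HSWW}. To make the fibres simple we use Pimsner's algebras (\cite{Pim})
in the manner of Kumjian (\cite{Kum}), together with the Murray--von Neumann
spectral gap argument for the free group.

Section~1 collects preliminaries, and Section~2 contains the result on polynomial
matrices. Stability is treated in Section~3. The two halves of the main theorem
occupy Sections~4 and~5.

\section{$\Ch_0(X)$-algebras and property C}

\noindent
All base spaces are locally compact, $\sigma$-compact and metrizable. Tensor
products are minimal, and $\N=\{1,2,\dots\}$.

\bn\label{fibres}
We use the notation of \cite[Section~1]{HRW}. For a $\Ch_0(X)$-algebra $A$ and a
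closed set $Y\subset X$ we write $A_Y=A/\Ch_0(X\setminus Y)A$, and $a_Y$ for the
image of $a\in A$. The fibre at $x$ is $A_x$. The function $x\mapsto\|a_x\|$ is
upper semicontinuous, and $\|a_Y\|=\sup_{x\in Y}\|a_x\|$.

Stability or $\Dh$-stability passes from the fibres to every separable
$\Ch_0(X)$-algebra if and only if this is so over each compact subset of $X$. One
implication is \cite[1.9]{HRW}. For the other, an algebra over a compact subset is
an algebra over $X$ whose remaining fibres are zero.

Let $X$ be compact, let $B$ be unital, and let $A\subset\Ch(X,B)$ be a
$C^*$-subalgebra containing $\Ch(X)$. Then $A$ is a continuous field with fibres
$A_x=\{a(x)\mid a\in A\}$. By a partition of unity argument, $A$ contains every
$a\in\Ch(X,B)$ such that $a(x)\in A_x$ for all $x$.
\en

\bn\label{ssa}
Let $\Dh$ be strongly self-absorbing. It is simple and nuclear (\cite{TW}), so
$\Oh_2\otimes\Dh\cong\Oh_2$ by \cite{KP}. It is $\Zh$-stable and $K_1$-injective by
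\cite{Winter}. Hence $\Dh$-stability of separable $C^*$-algebras passes to ideals,
quotients, inductive limits and extensions (\cite{TW}).

We write $a\precsim b$ for Cuntz subequivalence, and $\langle a\rangle$ for the
class of $a$ in the Cuntz semigroup $W(A)$. If $A$ is $\Zh$-stable, then $W(A)$ is
almost unperforated: $n\langle a\rangle\le m\langle b\rangle$ with $n>m$ implies
$\langle a\rangle\le\langle b\rangle$ (\cite[Theorem~4.5]{Ror}). If $A$ is
$\Oh_2$-stable, then $a\oplus a\precsim a$ for every positive $a\in A$.
\en

\bn
A family of sets \emph{refines} $\Wh$ if each of its members lies in a member of
$\Wh$; it need not be a cover. It has \emph{order at most $r$} if no point belongs
to more than $r$ of its members.

\begin{dfs}
A compact metrizable space $X$ has \emph{property C} if, for every sequence
$\Wh_1,\Wh_2,\dots$ of open covers, there are families $\Vh_l$ of pairwise
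disjoint open sets such that $\Vh_l$ refines $\Wh_l$ and $\bigcup_l\Vh_l$ covers
$X$.
\end{dfs}

By compactness, finitely many of these sets already cover $X$. A sequence
$(\Wh_l)$ admitting no such families will be called \emph{essential}.
\en

\bn\label{covers}
\begin{lms}
Let $(\Wh_l)$ be an essential sequence of open covers of a compact metrizable
space $X$, and let $r_1,r_2,\ldots\in\N$. For each $n$, let $\Uh_n$ be an open
cover refining $\Wh_l$ for all $l\le r_1+\dots+r_n$. If $\Vh_n$, $n\le N$, is a
finite family of open sets of order at most $r_n$ which refines $\Uh_n$, then
$\Vh_1\cup\dots\cup\Vh_N$ does not cover $X$.
\end{lms}

\begin{nproof}
Write the members of $\Vh_n$ as $\{g_j>0\}$ with $g_j\ge0$ continuous. For a
nonempty set $\alpha$ of indices put
\[
O_\alpha=\Big\{x\ \Big|\ \min_{j\in\alpha}g_j(x)>\max_{j\notin\alpha}g_j(x)\Big\},
\]
where an empty maximum is $0$. For fixed $r$, the open sets $O_\alpha$ with
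$|\alpha|=r$ are pairwise disjoint and refine $\Vh_n$. Those with
$|\alpha|\le r_n$ have the same union as $\Vh_n$. Use the sets with $|\alpha|=r$ as
a refinement of $\Wh_{r_1+\dots+r_{n-1}+r}$, for $1\le r\le r_n$. Since $(\Wh_l)$
is essential, these families do not cover $X$.
\end{nproof}
\en

\bn\label{unperforated}
\begin{lms}
Let $X$ be compact and let $A$ be a unital $\Ch(X)$-algebra with $W(A)$ almost
unperforated. If $a\in A$ is positive and $a_x\oplus a_x\precsim a_x$ for all $x$,
then $a\oplus a\precsim a$.
\end{lms}

\begin{nproof}
Let $\ep>0$ and $b=(a-\ep)_+$. Each point has a closed neighborhood $Y$ such that
$\|(y^*ay-a\otimes1_6)_Y\|<\ep$ for some $y\in M_{1,6}(A)$. Then
$b_Y\otimes 1_6\precsim a_Y$, so $6\langle gb\rangle\le\langle ga\rangle$ for every
positive $g\in\Ch(X)$ vanishing outside $Y$. Let $f_1,\dots,f_m$ be a partition of
unity subordinate to such neighborhoods. Enumerate the functions $(mf_i-k)_+$,
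where $1\le i\le m$ and $0\le k<m$, as $g_1,\dots,g_{m^2}$. The number of them
which are nonzero at $x$ is $\sum_i\lceil mf_i(x)\rceil$, which lies between $m$
and $2m$.

For positive $f,g\in\Ch(X)$, the matrices $f\oplus g$ and
$\max(f,g)\oplus\min(f,g)$ are approximately unitarily equivalent. To see this,
conjugate by a unitary which is a continuous function of $f-g$, equal to the
identity where $f-g\ge\delta$ and to the flip where $f-g\le-\delta$. Repeating
this, $\bigoplus g_l$ is approximately unitarily equivalent over $\Ch(X)$ to its
pointwise decreasing rearrangement $\bigoplus h_l$. Here $h_1,\dots,h_m$ are
invertible and $h_l=0$ for $l>2m$. As $\Ch(X)$ is central,
\[
6m\langle b\rangle\le 6\sum_l\langle g_lb\rangle\le\sum_l\langle g_la\rangle
\le 2m\langle a\rangle .
\]
Almost unperforation gives $2\langle b\rangle\le\langle a\rangle$, and $\ep$ was
arbitrary.
\end{nproof}
\en

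\section{Injective families of polynomial matrices}

\bn
A \emph{pattern} consists of finite sets $J$ and $\Theta$ and of nonempty subsets
$\Theta_j\subset\Theta$, $j\in J$. We put
$J_\theta=\{j\mid\theta\in\Theta_j\}$. A \emph{representation} $u$ of the pattern
consists of separable infinite-dimensional Hilbert spaces $H$ and $K_\theta$,
$\theta\in\Theta$, and of unitaries
\[
u_j=(u_{j\theta})_{\theta\in\Theta_j}\colon
H\longrightarrow\bigoplus_{\theta\in\Theta_j}K_\theta,\qquad j\in J.
\]
No relations between different $u_j$ are imposed. We also write $K_0=H$.

Let $v\in\{0\}\sqcup\Theta$. A \emph{monomial of type $v$} is a formal composable
product of symbols $u_{j\theta}$ and $u_{j\theta}^*$ which leads from $H$ to $K_v$.
The empty product has type $0$. Given a compact metrizable space $X$, a \emph{form
of type $v$} in the variables $\eta_0,\dots,\eta_q$ is a finite formal linear
combination, with coefficients in $\Ch(X)$, of expressions $w\eta_a$ with $w$ a
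monomial of type $v$. Once $x\in X$ and $u$ are chosen, it defines a linear map
$H^{q+1}\to K_v$. We call a form \emph{active at $x$} if one of its coefficients
is nonzero at $x$.
\en

\bn\label{inertia}
\begin{props}
Suppose we are given a finite family of forms in $q+1$ variables, exactly $q$ of
which have type $0$. Let $\mu_\theta(x)$ be the number of those of type $\theta$
which are active at $x$. Assume that, for every $x\in X$ and every representation,
the forms have no common zero in $H^{q+1}$ other than $0$. Then there are lower
semicontinuous functions $c_j\colon X\to\Z$, $j\in J$, such that
\[
\sum_{j\in J}c_j(x)\ge1\qquad\text{and}\qquad
\sum_{j\in J_\theta}c_j(x)\le\mu_\theta(x)
\]
for all $x\in X$ and $\theta\in\Theta$.
\end{props}

\begin{nproof}
We first linearize. For each type $v$ we build a list of expressions of type $v$.
At the outset the list of type $0$ is $\eta_0,\dots,\eta_q$ and the other lists
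are empty. Two kinds of steps are allowed.
\begin{itemize}
\item A \emph{forward $j$-step} takes an entry $y$ of type $0$ and appends
$u_{j\theta}y$ to the list of type $\theta$, for every $\theta\in\Theta_j$.
\item A \emph{backward $j$-step} takes an entry $z$ of some type
$\theta\in\Theta_j$ and appends $u_{j\theta}^*z$ to the list of type $0$.
\end{itemize}
After finitely many steps every expression occurring in our forms has been listed.
Let $a_j$ and $b_j$ be the numbers of forward and backward $j$-steps. The lengths
of the lists are
\begin{equation}\label{lengths}
d_0=q+1+\sum_{j\in J}b_j,\qquad d_\theta=\sum_{j\in J_\theta}a_j .
\end{equation}

Each $j$-step is described by an equation
$u_jy=(z_\theta)_{\theta\in\Theta_j}$, where $y$ is an entry of type $0$ and each
$z_\theta$ is an entry of type $\theta$ or is zero. Since $u_j$ is unitary, this
equation determines the new entries from the old ones. Replace the lists by
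unknown columns $\lambda_v\in K_v^{d_v}$. The equations then read
\begin{equation}\label{system}
u_j(\alpha_j\lambda_0)=(\beta_{j\theta}\lambda_\theta)_{\theta\in\Theta_j},
\qquad j\in J,
\end{equation}
where $\alpha_j$ and $\beta_{j\theta}$ are scalar matrices with $a_j+b_j$ rows and
$u_j$ is applied row by row. By induction over the steps, any solution of
\eqref{system} consists of the values of the listed expressions at the vector
$\eta\in H^{q+1}$ formed by the first $q+1$ entries of $\lambda_0$. The values at
$\eta$ of the forms of type $v$ are then the entries of $\gamma_v(x)\lambda_v$,
where $\gamma_v$ is a continuous function from $X$ to the scalar matrices, and
\begin{equation}\label{ranks}
\operatorname{rank}\gamma_0(x)\le q,\qquad
\operatorname{rank}\gamma_\theta(x)\le\mu_\theta(x).
\end{equation}

Call a tuple $(Q_j)_{j\in J}$ of Hermitian matrices of sizes $a_j+b_j$ a
\emph{certificate at $x$} if
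\begin{equation}\label{certificate}
\begin{aligned}
&\textstyle\sum_{j\in J}\alpha_j^*Q_j\alpha_j
&&\text{is positive definite on }\ker\gamma_0(x),\\
&\textstyle\sum_{j\in J_\theta}\beta_{j\theta}^*Q_j\beta_{j\theta}
&&\text{is negative definite on }\ker\gamma_\theta(x),\quad\theta\in\Theta .
\end{aligned}
\end{equation}
We claim that a certificate exists at each $x$. Let $\Delta$ be the set of tuples
$(\rho_v)$ of positive semidefinite $d_v\times d_v$ matrices such that
$\gamma_v(x)\rho_v=0$ for all $v$ and $\sum_v\Tr(\rho_v)=1$. It is compact and
convex, and it is nonempty since $\ker\gamma_0(x)\ne0$. Put
\[
\Phi_j(\rho)=\alpha_j\rho_0\alpha_j^*
-\sum_{\theta\in\Theta_j}\beta_{j\theta}\rho_\theta\beta_{j\theta}^* .
\]
Suppose that $\rho\in\Delta$ and $\Phi_j(\rho)=0$ for all $j$. Let each $K_v$ be
$\ell^2$, and choose $\lambda_v\in K_v^{d_v}$ with Gram matrix $\rho_v$. Then
$\gamma_v(x)\lambda_v=0$. For each $j$, the finite tuples $\alpha_j\lambda_0$ in
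$H$ and $(\beta_{j\theta}\lambda_\theta)_\theta$ in
$\bigoplus_{\theta\in\Theta_j}K_\theta$ have the same Gram matrix, so some unitary
$u_j$ carries the first to the second. We obtain a representation and a solution
of \eqref{system} at which all the forms vanish. By hypothesis $\eta=0$, and so
all $\lambda_v$ are zero. This contradicts $\sum_v\Tr(\rho_v)=1$.

Thus the compact convex set $(\Phi_j)_j(\Delta)$ does not contain $0$, and there
are Hermitian matrices $Q_j$ with $\sum_j\Tr(Q_j\Phi_j(\rho))>0$ for all
$\rho\in\Delta$. Taking $\rho$ with only one nonzero component, of rank one, gives
\eqref{certificate}.

A certificate at $x$ is also one at all nearby points. Otherwise there would be a
type $v$, points $x_k\to x$ and unit vectors in $\ker\gamma_v(x_k)$ violating
\eqref{certificate}, and a limit of these vectors would violate
\eqref{certificate} at $x$. Moreover, the certificates at a given point form a
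convex set. A partition of unity therefore yields continuous functions
$x\mapsto Q_j(x)$ which form a certificate at every point.

Let $n_j^+(x)$ and $n_j^-(x)$ be the numbers of strictly positive and strictly
negative eigenvalues of $Q_j(x)$, counted with multiplicity. The function
\[
c_j=n_j^+-b_j
\]
is lower semicontinuous, and $c_j\le a_j-n_j^-$. By \eqref{certificate}, the map
$(\alpha_j)_j$ embeds $\ker\gamma_0(x)$ as a positive definite subspace for
$\bigoplus_jQ_j(x)$. Likewise, $(\beta_{j\theta})_j$ embeds $\ker\gamma_\theta(x)$
as a negative definite subspace for $\bigoplus_{j\in J_\theta}Q_j(x)$. With
\eqref{lengths} and \eqref{ranks} this gives
\[
\sum_{j\in J}n_j^+\ge1+\sum_{j\in J}b_j,\qquad
\sum_{j\in J_\theta}n_j^-\ge\sum_{j\in J_\theta}a_j-\mu_\theta ,
\]
and the two inequalities follow.
\end{nproof}
\en

\section{Stability}

\noindent
The simplest application of Proposition~\ref{inertia} concerns stability. This
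section is not needed for the rest of the paper.

\bn\label{stability}
\begin{thms}
Every separable $\Ch_0(X)$-algebra with stable fibres is stable if and only if
every compact subset of $X$ has property C.
\end{thms}

\begin{nproof}
By \ref{fibres} we may assume that $X$ is compact.

Suppose that $X$ has property C and that $A$ has stable fibres. We adapt the proof
of \cite[Proposition~3.4]{HRW}. Let $a\in A$ be positive with $ea=a$ for some
positive $e\in A$, and let $\ep>0$. By \cite[Theorem~2.1 and Proposition~2.2]{HR}
it is enough to find $y\in A$ with $\|y^*y-a\|\le\ep$ and $ay=0$. By
\cite[Lemma~3.3]{HRW} there are positive elements $a_n$ such that
$a,a_1,a_2,\dots$ are pairwise orthogonal and $a_x\precsim(a_n)_x$ for all $x$ and
$n$. For each $n$, the sets $\{x\mid\|(z^*z-a)_x\|<\ep\}$ with $z\in a_n^{1/2}A$
therefore form an open cover. Choose finite disjoint families
$\Vh_1,\dots,\Vh_N$ of open sets which refine these covers and together cover $X$.
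Let $z_{n,V}\in a_n^{1/2}A$ be the corresponding elements, and let $(f_{n,V})$ be a
subordinate partition of unity. Then $y=\sum f_{n,V}^{1/2}z_{n,V}$ satisfies
$ay=0$ and $y^*y=\sum f_{n,V}z_{n,V}^*z_{n,V}$, so $\|y^*y-a\|\le\ep$.

Suppose now that $X$ does not have property C. Take an essential sequence of
finite open covers $(U_i)_{i\in I_n}$, with disjoint index sets, and subordinate
partitions of unity $(f_i)_{i\in I_n}$. Let $B$ be the universal unital
$C^*$-algebra generated by projections $e_n$ and partial isometries $v_i$ with
$v_iv_i^*=e_n$ for $i\in I_n$. Put $p_i=1-v_i^*v_i$ and $R=\Ch(X,B)$, and consider
the Hilbert $R$-module
\[
\Eh=\bigoplus_{n=1}^\infty\Big(e_nR\oplus\bigoplus_{i\in I_n}\overline{f_ip_iR}\Big).
\]
Since $e_nB\oplus p_iB\cong B$ for $i\in I_n$, each fibre $\Eh_x$ has $\ell^2(B)$
as a direct summand, and so $\Eh_x\cong\ell^2(B)$ by Kasparov's stabilization
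theorem. Hence the $\Ch(X)$-algebra $\Kh(\Eh)$ has stable fibres.

Assume that $\Kh(\Eh)$ is stable. Then $\Eh$ admits infinitely many adjointable
isometries with orthogonal ranges. Apply different ones to the vectors
$f_i^{1/2}v_i$ and $f_i^{1/2}p_i$, $i\in I_1$, and add the results. This gives
$\xi\in\Eh$ with $\langle\xi,\xi\rangle=1$. Approximating $\xi$, we find $N$ and
$^*$-polynomials $y_n$, $z_i$ over $\Ch(X)$ in the generators belonging to
$J=I_1\sqcup\dots\sqcup I_N$ such that
\begin{equation}\label{unimodular}
\sum_{n\le N}y_n^*e_ny_n+\sum_{i\in J}f_i^2z_i^*p_iz_i\quad\text{is invertible.}
\end{equation}

Consider the pattern with $\Theta=J\sqcup\{\theta_1,\dots,\theta_N\}$ and
$\Theta_i=\{i,\theta_n\}$ for $i\in I_n$. Fix $i_n\in I_n$. A representation $u$
gives a representation of $B$ on $H$ with
$v_i\mapsto u_{i_n\theta_n}^*u_{i\theta_n}$ for $i\in I_n$, $n\le N$, and with all
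later generators sent to zero. It sends $e_n$ to
$u_{i_n\theta_n}^*u_{i_n\theta_n}$ and $p_i$ to $u_{ii}^*u_{ii}$. After this
substitution, \eqref{unimodular} shows that the forms
$u_{i_n\theta_n}y_n\eta_0$ and $f_iu_{ii}z_i\eta_0$ have no nontrivial common zero.
Proposition~\ref{inertia} with $q=0$ gives lower semicontinuous functions
$c_i\colon X\to\Z$ with
\[
\sum_{i\in J}c_i\ge1,\qquad\sum_{i\in I_n}c_i\le1,\qquad
c_i\le0\text{ outside }U_i .
\]
The open sets $O_n=\{\sum_{i\in I_n}c_i\ge1\}$ cover $X$. On $O_n$ the lower
semicontinuous functions $c_i$, $i\in I_n$, have constant sum, so they are locally
constant. Order $I_n$, and sort the points of $O_n$ according to the first $i$ with
$c_i\ge1$. This partitions $O_n$ into open sets refining $(U_i)_{i\in I_n}$, which
is impossible for an essential sequence.
\end{nproof}
\en

\section{$\Dh$-stability over spaces with property C}

\noindent
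In this section $\Dh$ is strongly self-absorbing, $X$ is compact and $A$ is a
separable $\Ch(X)$-algebra.

\bn\label{good}
We use the terminology of \cite[4.2]{HRW}. Let $\Fh\subset A$ and $\Gh\subset\Dh$
be finite, and let $\ep>0$. A completely positive contractive (c.p.c.) map
$\psi\colon\Dh\to A$ is \emph{$(\Fh;\Gh,\ep)$-good at $x$} if the elements
\begin{equation}\label{defects}
b\psi(1)-b,\qquad[b,\psi(d)],\qquad b\big(\psi(dd')-\psi(d)\psi(d')\big)
\end{equation}
have norm less than $\ep$ in $A_x$, for all $b\in\Fh$ and $d,d'\in\Gh$. The set of
such $x$ is open. The map is good \emph{on} a set if it is good at each of its
points.

By \cite[Proposition~4.1]{HRW}, a separable $C^*$-algebra is $\Dh$-stable if and
only if, for all $\Fh$, $\Gh$ and $\ep$, there is a c.p.c.\ map for which the
elements \eqref{defects} have norm less than $\ep$.
\en

\bn\label{patching}
\begin{lms}
Let $\Fh=\Fh^*\subset A$ and $\Gh\subset\Dh$ be finite, and let $\ep>0$. There are
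a finite set $\Gh'=(\Gh')^*\subset\Dh$ and $\ep'>0$ with the following property.
Let $Y,Z\subset X$ be closed, let $\rho$ be $(\Fh;\Gh',\ep')$-good on $Y$, and let
$\sigma$ be $(\Fh\cup\rho(\Gh');\Gh',\ep')$-good on $Z$. Then some c.p.c.\ map is
$(\Fh;\Gh,\ep)$-good on $Y\cup Z$.
\end{lms}

\begin{nproof}
The join
\[
\Jh=\{f\in\Ch([0,1],\Dh\otimes\Dh)\mid f(0)\in\Dh\otimes1,\ f(1)\in1\otimes\Dh\}
\]
is an extension of $\Dh$-stable algebras. So it is $\Dh$-stable, and there is a
unital $^*$-homomorphism $\Dh\to\Jh$. By \ref{fibres}, $\Jh$ is generated by the
functions $r\mapsto(1-r)d\otimes1$ and $r\mapsto r\,1\otimes d$, $d\in\Dh$.

Suppose the lemma is false. Take finite self-adjoint sets $\Gh_k$ increasing to a
dense subset of $\Dh$, and let $Y_k,Z_k,\rho_k,\sigma_k$ be a counterexample for
$\Gh'=\Gh_k$ and $\ep'=1/k$. Put $X_k=Y_k\cup Z_k$. Since goodness is an open
condition, there is a continuous function $h_k\colon X_k\to[0,1]$ such that
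$\rho_k$ is good wherever $h_k<1$ and $\sigma_k$ is good wherever $h_k>0$, each in
its respective sense.

Let $Q=\prod_kA_{X_k}/\bigoplus_kA_{X_k}$, and let $B\subset Q$ be the
$C^*$-algebra generated by the image of $\Fh$. The $h_k$ define a central
multiplier $h$ of $Q$. The sequences $(1-h_k)\rho_k$ and $h_k\sigma_k$ define
c.p.c.\ maps $\alpha,\beta\colon\Dh\to Q\cap B'$ with commuting ranges. For
$b\in B$ they satisfy
\begin{align*}
b\alpha(1)&=(1-h)b, & b\alpha(d)\alpha(d')&=b\alpha(1)\alpha(dd'),\\
b\beta(1)&=hb, & b\beta(d)\beta(d')&=b\beta(1)\beta(dd').
\end{align*}
Let $R$ be the $C^*$-algebra generated by the two ranges, and let $R_0$ be the
ideal $\{y\in R\mid By=0\}$. In $R/R_0$ the element $\beta(1)$ is central and
$\alpha(1)+\beta(1)$ is the unit.

In an irreducible representation of $R/R_0$, the element $\beta(1)$ is therefore a
scalar $r\in[0,1]$. If $0<r<1$, then $(1-r)^{-1}\alpha$ and $r^{-1}\beta$ become
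commuting unital representations of the nuclear algebra $\Dh$. If $r$ is $0$ or
$1$, then one of $\alpha,\beta$ becomes zero and the other a unital
representation. In each case we get a representation of $\Jh$ which factors
through evaluation at $r$ and sends the generators above to $\alpha(d)$ and
$\beta(d)$. Taking the direct sum, we see that the same assignment defines a
unital $^*$-homomorphism $\Jh\to R/R_0$.

Compose it with $\Dh\to\Jh$. By the Choi--Effros theorem the composition lifts to
a c.p.c.\ map $\psi\colon\Dh\to R$, and $\psi$ lifts to a sequence of c.p.c.\ maps
$\psi_k\colon\Dh\to A$. For $\psi$ and $b\in B$ the elements \eqref{defects} are
zero. Hence $\psi_k$ is $(\Fh;\Gh,\ep)$-good on $X_k$ for large $k$, a
contradiction.
\end{nproof}
\en

\bn\label{sufficiency}
\begin{props}
If $X$ has property C and all fibres of $A$ are $\Dh$-stable, then $A$ is
$\Dh$-stable.
\end{props}

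\begin{nproof}
Let $\Fh_1=\Fh_1^*$, $\Gh_1$ and $\ep_1$ be given. We define $\Fh_n,\Gh_n,\ep_n$
recursively. Let $\Gh_{n+1}$ and $\ep_{n+1}$ be provided by Lemma~\ref{patching}
for $\Fh_n,\Gh_n,\ep_n$. Apply the criterion in \ref{good} to each fibre and lift
the resulting maps by the Choi--Effros theorem. This gives a finite open cover
$\Uh_n$ of $X$ and c.p.c.\ maps $\rho_{n,U}\colon\Dh\to A$ which are
$(\Fh_n;\Gh_{n+1},\ep_{n+1})$-good on $U\in\Uh_n$. Put
\[
\Fh_{n+1}=\Fh_n\cup\bigcup_{U\in\Uh_n}\rho_{n,U}(\Gh_{n+1}).
\]

By property C there are finite disjoint families $\Vh_n$ of open sets refining
$\Uh_n$, $n\le N$, and closed sets $Y_n\subset\bigcup\Vh_n$ which cover $X$. For
$V\in\Vh_n$ choose $U(V)\in\Uh_n$ containing $V$, and a continuous function
$f_V\colon X\to[0,1]$ which is $1$ on the closed set $Y_n\cap V$ and $0$ outside
$V$. The map
\[
\rho_n=\sum_{V\in\Vh_n}f_V\,\rho_{n,U(V)}
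\]
is c.p.c.\ and $(\Fh_n;\Gh_{n+1},\ep_{n+1})$-good on $Y_n$. In each fibre it is
one of the maps $\rho_{n,U}$ times a scalar in $[0,1]$. So a map which is
$(\Fh_{n+1};\Gh_{n+1},\ep_{n+1})$-good at a point is also
$(\Fh_n\cup\rho_n(\Gh_{n+1});\Gh_{n+1},\ep_{n+1})$-good there.

Starting with $n=N+1$ and the empty set, Lemma~\ref{patching} now gives by
downward induction a map which is $(\Fh_n;\Gh_n,\ep_n)$-good on
$Y_n\cup\dots\cup Y_N$. For $n=1$ this set is $X$, and \ref{good} applies.
\end{nproof}
\en

\section{$\Dh$-stability over spaces without property C}

\noindent
In \ref{field}--\ref{simple}, $X$ is a compact metrizable space with an essential
sequence $(\Wh_l)$ of open covers. We define a continuous field over $X$ with
$\Oh_2$-stable fibres, and show that it contains a positive element which is not
properly infinite. We then enlarge the field so that its fibres become simple.

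\bn\label{field}
We choose disjoint finite sets $I_n$ and finite sets $\Lambda_n$ recursively. Given
$\Lambda_1,\dots,\Lambda_{n-1}$, put
\[
L_n=4n,\qquad\ell_n=L_n|\Lambda_1|\cdots|\Lambda_{n-1}|,\qquad
k_n=(16n\ell_n)^2,\qquad r_n=\ell_nk_n .
\]
Let $\Uh_n=(U_i)_{i\in I_n}$ be a finite open cover refining $\Wh_l$ for all
$l\le r_1+\dots+r_n$. Let $\Sigma_n$ be the set of finite words, including the
empty word $\emptyset$, in the letters $(i,m)\in I_n\times\N$. Let $\Lambda_{n,p}$
consist of the words of length $p$ all of whose letters satisfy $m<2^{L_n}$, and
put $\Lambda_n=\Lambda_{n,0}\cup\dots\cup\Lambda_{n,L_n}$. Note that $r_n$ is fixed
before $\Uh_n$ is chosen.

For each $n$, choose an open cover $(V_i)_{i\in I_n}$ and continuous functions
$f_i\colon X\to[0,1]$ which are $1$ on $V_i$ and $0$ outside $U_i$.

Let $B$ be the universal unital $C^*$-algebra generated by a positive contraction
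$t$ and elements $s_{i,0},s_{i,1}$, $i\in\bigsqcup_nI_n$, subject to the following
relations.
\begin{enumerate}
\item[(i)] $s_{i,0}$ and $s_{i,1}$ are isometries whose range projections add up to
$1$. We denote the copy of $\Oh_2$ which they generate by $\Oh_2^{(i)}$.
\item[(ii)] $\Oh_2^{(i)}$ commutes with $\Oh_2^{(i')}$ if $i\in I_n$,
$i'\in I_{n'}$ and $n\ne n'$.
\item[(iii)] $\|[t,s_{i,a}]\|\le1/n$ for $i\in I_n$ and $a=0,1$.
\end{enumerate}
Let $A\subset\Ch(X,B)$ be generated by $\Ch(X)$, the constant function $t$, and
the sets $\Ch_0(V_i)s_{i,a}$. This is a separable unital continuous field. Its
fibre $A_x$ is generated by $t$ and the algebras $\Oh_2^{(i)}$ with $x\in V_i$.
Choosing one such $i$ in each $I_n$ gives an asymptotically central sequence of
unital embeddings $\Oh_2\to A_x$. By \ref{good}, \emph{every fibre of $A$ is
$\Oh_2$-stable}.
\en

\bn\label{projection}
The representations of $B$ that we need are assembled from projections of the
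following kind. Let $J$ be a finite set whose elements are coloured, and let
$k\ge2$. Let $\Theta'$ be the set of all $k$-element subsets of $J$ whose elements
have pairwise different colours. Define a pattern by
\[
\Theta=J\sqcup\Theta',\qquad
\Theta_j=\{j\}\cup\{\tau\in\Theta'\mid j\in\tau\}.
\]
For a representation $u$, the unitary $\bigoplus_ju_j$ identifies $H^J$ with
\[
\bigoplus_{j\in J}K_j\ \oplus\ \bigoplus_{\tau\in\Theta'}\ell^2(\tau)\otimes K_\tau .
\]
Let $P$ be the projection on $H^J$ which, in this picture, is zero on each $K_j$
and projects each $\ell^2(\tau)$ onto the constant functions. It has three
properties.
\begin{enumerate}
\item[(a)] Its matrix entries are
$P_{jj'}=\frac1k\sum_{\tau\ni j,j'}u_{j\tau}^*u_{j'\tau}$.
\item[(b)] If $\Pi$ is the projection of $H^J$ onto the coordinates of one colour,
then $\|P\Pi\|\le k^{-1/2}$. Indeed, $\Pi$ respects the decomposition above and
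retains at most one coordinate of each $\ell^2(\tau)$.
\item[(c)] Fix an element $j_\tau$ of each $\tau$. A vector $\zeta\in H^J$
satisfies $(1-P)\zeta=0$ if and only if all of the vectors
\begin{equation}\label{tests}
u_{jj}\zeta_j\quad(j\in J),\qquad
u_{j\tau}\zeta_j-u_{j_\tau\tau}\zeta_{j_\tau}\quad
(\tau\in\Theta',\ j\in\tau\setminus\{j_\tau\})
\end{equation}
vanish. There is one of them in each $K_j$, and there are $k-1$ in each $K_\tau$.
\end{enumerate}
\en

\bn\label{operators}
Fix $N\in\N$. An \emph{index of level $n\le N$} is a triple $\nu=(n,b,p)$ with
$b\in\Lambda_1\times\dots\times\Lambda_{n-1}$ and $1\le p\le L_n$. There are
$\ell_n$ of these. Give the letter $(i,m)$ the colour $i$, and give a nonempty word
the colour of its last letter. Let $J_\nu$ be a copy of $\Lambda_{n,p}$, and apply
\ref{projection} to $J_\nu$ with $k=k_n$. We work with the disjoint union of the
resulting patterns over all indices of level at most $N$. A representation $u$ of
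it has a single space $H$, and gives a projection $P_\nu$ on
$H^{J_\nu}=\ell^2(\Lambda_{n,p})\otimes H$ for each $\nu$.

Given $u$ and $x\in X$, we define the following operators on
$\ell^2(\Sigma_n)\otimes H$. Words are identified with basis vectors.

Let $i\in I_n$. Call a word an \emph{$i$-root} if its maximal final segment of
letters of colour $i$ has even length, possibly zero. Put $\omega(i,0)=\omega$. Then
every word is uniquely of the form $\omega(i,m)$ with $\omega$ an $i$-root and
$m\ge0$. Define
\[
S_{i,a}\,\omega(i,m)=\omega(i,2m+a),\qquad a=0,1 .
\]
These isometries act trivially on $H$, and their range projections add up to $1$.

The \emph{weight} $|\omega|$ of $\omega=(i_1,m_1)\cdots(i_p,m_p)$ is the total number
of binary digits of $m_1,\dots,m_p$. Define diagonal operators, again acting
trivially on $H$, by
\[
G_n\omega=(1-|\omega|/L_n)_+\,\omega,\qquad
F_n\omega=f_{i_1}(x)\cdots f_{i_p}(x)\,\omega .
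\]
For a word $j$ let $R_j$ be the isometry $\omega\mapsto j\omega$. For $\nu$ of level
$n$, the $R_j$ with $j\in J_\nu$ have orthogonal ranges, so
\[
\widetilde P_\nu=\sum_{j,j'\in J_\nu}R_jR_{j'}^*\otimes(P_\nu)_{jj'}
\]
is a projection. It restricts to $P_\nu$ on $H^{J_\nu}$. Finally put
\[
T_n=G_n\prod_\nu\big((1-\widetilde P_\nu)F_n\big),
\]
where the product runs over the indices of level $n$ in a fixed order.

Each of $G_n$, $F_n$ and $1-\widetilde P_\nu$ is a self-adjoint contraction which
leaves every $\ell^2(\Lambda_{n,p})\otimes H$ invariant and is the identity on
$\emptyset\otimes H$. Moreover $G_n$ vanishes on the words outside $\Lambda_n$,
since they have weight greater than $L_n$. Hence
\begin{equation}\label{support}
T_n=1\ \text{ on }\ \emptyset\otimes H,\qquad
T_n=0\ \text{ on }\ \ell^2(\Sigma_n\setminus\Lambda_n)\otimes H .
\end{equation}
We let all these operators act on
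\[
\Hh=\ell^2(\Sigma_1)\otimes\dots\otimes\ell^2(\Sigma_N)\otimes H ,
\]
those of level $n$ through the $n$-th factor and $H$. Put $T=T_1T_2\cdots T_N$.
\en

\bn\label{commutator}
\begin{lms}
If $n\le N$, $i\in I_n$ and $x\in V_i$, then $\|[T^*T,S_{i,a}]\|\le1/n$.
\end{lms}

\begin{nproof}
Write $S=S_{i,a}$. It commutes with $T_{n'}$ and $T_{n'}^*$ for $n'\ne n$, and it
commutes with $F_n$ because $f_i(x)=1$. It maps words injectively to words and
changes their weight by at most $1$, so $\|[G_n,S]\|\le1/L_n$.

Let $\nu$ have level $n$, and let $j\in J_\nu$ have a colour other than $i$. Then
$j\omega$ is an $i$-root if and only if $\omega$ is. In the decomposition
$\ell^2(\Sigma_n)=\ell^2(\{i\text{-roots}\})\otimes\ell^2(\{0,1,\dots\})$, the
operator $R_j$ therefore acts on the first factor, while $S$ acts on the second.
So $S$ commutes with $R_j$ and $R_j^*$. Let $\Pi$ be the projection onto the
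coordinates of colour $i$. Replacing $P_\nu$ by $(1-\Pi)P_\nu(1-\Pi)$ in the
definition of $\widetilde P_\nu$ gives an operator which commutes with $S$. By
\ref{projection}(b), it is within $2k_n^{-1/2}$ of $\widetilde P_\nu$. Hence
$\|[\widetilde P_\nu,S]\|\le4k_n^{-1/2}$, and
\[
\|[T,S]\|,\ \|[T^*,S]\|\ \le\ \frac1{L_n}+\frac{4\ell_n}{\sqrt{k_n}}=\frac1{2n}.
\]
Since $T$ is a contraction, the lemma follows.
\end{nproof}
\en

\bn\label{finite}
\begin{props}
The relation $t\oplus t\precsim t$ does not hold in $A$. Consequently $W(A)$ is not
almost unperforated, and $A$ is not $\Zh$-stable.
\end{props}

\begin{nproof}
The second statement follows from the first by Lemma~\ref{unperforated} and
\ref{ssa}. Suppose that $t\oplus t\precsim t$. Then there are $y_0,y_1\in A$ with
\begin{equation}\label{witness}
\big\|(y_a^*ty_{a'})_{a,a'=0,1}-t\oplus t\big\|<\tfrac12 .
\end{equation}
We may assume that each $y_a$ is a finite sum of terms $gw$, where $w$ is a product
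of generators of $B$ and their adjoints, and $g\in\Ch(X)$ vanishes outside $V_i$
for every $i$ occurring in $w$. Choose $N$ so that all these $i$ lie in
$I_1\cup\dots\cup I_N$.

Let $x\in X$ and let $u$ be a representation of the pattern in \ref{operators}.
Let $Y_a$ be the operator on $\Hh$ obtained from $y_a$ by evaluating the
coefficients at $x$ and substituting $T^*T$ for $t$ and the isometries $S$ for the
generators $s$. We claim that \eqref{witness} survives this substitution. For each
$n\le N$ pick $i_n\in I_n$ with $x\in V_{i_n}$. Define a unital $^*$-homomorphism
\[
\pi\colon B\to\mathcal B(\Hh)\otimes\bigotimes_{n>N}\Oh_2
\]
as follows. Send $t$ to $T^*T$. For $i\in I_n$ with $n\le N$, send $s_{i,a}$ to
$S_{i,a}$ if $x\in V_i$, and to $S_{i_n,a}$ otherwise. For $i\in I_n$ with $n>N$,
send $s_{i,0},s_{i,1}$ to the generators of the $n$-th copy of $\Oh_2$. The relations
of $B$ hold by Lemma~\ref{commutator}. Terms involving an $i$ with $x\notin V_i$
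vanish at $x$, so $\pi(y_a(x))=Y_a\otimes1$. This proves the claim.

Let $\Omega=\emptyset\otimes\dots\otimes\emptyset$. For $\eta_0,\eta_1\in H$ put
\[
\xi=Y_0(\Omega\otimes\eta_0)+Y_1(\Omega\otimes\eta_1)\in\Hh .
\]
Since $T$ is the identity on $\Omega\otimes H$, the claim gives
\begin{equation}\label{lower}
\|T\xi\|^2\ge\tfrac12\big(\|\eta_0\|^2+\|\eta_1\|^2\big).
\end{equation}

Regard the operators $S_{i,a}$, $S_{i,a}^*$, $G_n$, $F_n$ and $\widetilde P_\nu$ as
matrices indexed by words. Each column has finitely many nonzero entries. Each
entry is a $\Ch(X)$-linear combination of monomials of type $0$, given by a formula
independent of $x$ and $u$. So every coordinate of $\xi$ is a form of type $0$ in
$\eta_0,\eta_1$, and this remains true when further such operators are applied.

Let $\xi_\Omega\in H$ be the coordinate of $\xi$ at $\Omega$. For $\nu=(n,b,p)$, let
$\xi_\nu\in H^{J_\nu}$ consist of the coordinates at
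$(b,j,\emptyset,\dots,\emptyset)$, $j\in\Lambda_{n,p}$. Every element of
$\Lambda_1\times\dots\times\Lambda_N$ other than $\Omega$ occurs here for exactly one
$\nu$. Split the product defining $T_n$ at the factor belonging to $\nu$, and set
\[
T_n=T_\nu'\,(1-\widetilde P_\nu)F_n\,T_\nu'',\qquad
\zeta_\nu=F_nT_\nu''\,\xi_\nu\in H^{J_\nu}.
\]
Consider the family of forms consisting of $\xi_\Omega$ and of the expressions
\eqref{tests} for all the vectors $\zeta_\nu$. It contains one form of type $0$. For
$\nu$ of level $n$, it contains $k_n-1$ forms of each type $\tau$ and one form of
each type $j\in J_\nu$. If $j$ has colour $i$, then the factor $F_n$ makes all
coefficients of the form of type $j$ multiples of $f_i$. So this form is not active
outside $U_i$.

Suppose that all these forms vanish for some $x$, $u$ and $(\eta_0,\eta_1)$. By
\ref{projection}(c) we have $T_n\xi_\nu=0$ for each $\nu$ of level $n$. By
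\eqref{support}, the component of $\xi$ belonging to $\nu$ is fixed by
$T_{n+1},\dots,T_N$. It is then annihilated by $T_n$, and hence by $T$. Each
$T_{n'}$ preserves the subspace of $\Hh$ on which the $n$-th word lies outside
$\Lambda_n$, and $T_n$ is zero there. So $T$ also annihilates the part of $\xi$
supported outside $\Lambda_1\times\dots\times\Lambda_N$. As $\xi_\Omega=0$, we get
$T\xi=0$, and \eqref{lower} gives $\eta_0=\eta_1=0$.

Proposition~\ref{inertia} therefore applies with $q=1$. For the resulting
functions, the sets $O_j=\{c_j\ge1\}$, $j\in\bigsqcup_\nu J_\nu$, are open and cover
$X$. The inequality for the type $j$ shows that $O_j\subset U_i$, where $i$ is the
colour of $j$. For $\nu$ of level $n$, the inequality for a type
$\tau\subset J_\nu$ reads $\sum_{j\in\tau}c_j\le k_n-1$, and so
\begin{equation}\label{empty}
\bigcap_{j\in\tau}O_j=\emptyset .
\end{equation}
Let $O_{\nu,i}\subset U_i$ be the union of the $O_j$ over all $j\in J_\nu$ of colour
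$i$. For fixed $\nu$, \eqref{empty} says that no point lies in $k_n$ of the sets
$O_{\nu,i}$. Thus the family of all $O_{\nu,i}$ with $\nu$ of level $n$ refines
$\Uh_n$ and has order at most $\ell_nk_n=r_n$. These $N$ families cover $X$, which
contradicts Lemma~\ref{covers}.
\end{nproof}
\en

\bn\label{simple}
\begin{props}
There is a separable unital continuous field over $X$ which is not $\Zh$-stable,
and whose fibres are simple and $\Oh_2$-stable.
\end{props}

\begin{nproof}
Let $\Gamma$ be the free group on generators $g_1,g_2$. Denote the canonical
unitaries and trace of $C_r^*(\Gamma)$ by $w_g$ and $\tr$. Put
$\hat B=B\otimes C_r^*(\Gamma)$ and $\hat B_x=A_x\otimes C_r^*(\Gamma)$, and fix a
faithful state $\varphi$ on $B$.

For $l\in\N$ there is a $^*$-homomorphism $\kappa_l\colon B\to B\otimes B$ which
sends $t$ to $t\otimes1$, and which for $i\in I_n$ sends $s_{i,a}$ to
$s_{i,a}\otimes1$ if $n\le l$ and to $1\otimes s_{i,a}$ if $n>l$. Define unital
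completely positive maps $\Psi_l\colon\hat B\to\hat B$ by
\[
\Psi_l(b\otimes c)=\tr(c)\,(\varphi\otimes\id)(\kappa_l(b))\otimes1 .
\]
They preserve each $\hat B_x$, and $\Psi_l$ is the identity on $\Oh_2^{(i)}$ for
$i\in I_n$, $n>l$. Moreover $\Psi_l(c)\to(\varphi\otimes\tr)(c)1$ for every
$c\in\hat B$, as one checks on polynomials in the generators.

Let $\Th$ be the universal unital $C^*$-algebra generated by a unital copy of
$\hat B$ and isometries $v_l$ with
\[
v_l^*cv_{l'}=\delta_{ll'}\Psi_l(c),\qquad c\in\hat B .
\]
This is the Toeplitz algebra of the direct sum of the GNS correspondences of the
$\Psi_l$, and it acts faithfully on the Fock module (\cite[Theorem~3.4]{Pim}). It
is the closed linear span of $\hat B$ and the sets $\hat Bv_l\Th$ and
$\Th v_l^*\hat B$. The vacuum vector gives a conditional expectation
$E_0\colon\Th\to\hat B$ which vanishes on the latter sets. Since the vacuum is
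cyclic, for each nonzero positive $y\in\Th$ there is $z\in\Th$ with
$E_0(z^*yz)\ne0$. Checking on the spanning sets, we find
\[
\lim_{l\to\infty}v_l^*yv_l=(\varphi\otimes\tr)(E_0(y))\,1,\qquad y\in\Th .
\]
As $\varphi\otimes\tr$ is faithful, for $y$ and $z$ as above the element
$v_l^*z^*yzv_l$ is invertible when $l$ is large. So $\Th$ is simple. The same
argument applies to the algebra $\Th_x$ built from $\hat B_x$. We may therefore
identify $\Th_x$ with the subalgebra of $\Th$ generated by $\hat B_x$ and the $v_l$,
and $E_0(\Th_x)=\hat B_x$.

Let $\tilde A\subset\Ch(X,\Th)$ be generated by $A$ and the constant functions $w_g$
and $v_l$. Its fibres are the simple algebras $\Th_x$. If $s\in\Oh_2^{(i)}$ with
$i\in I_n$ and $n>l$, then
\[
(sv_l-v_ls)^*(sv_l-v_ls)=\Psi_l(s^*s)-\Psi_l(s^*)s-s^*\Psi_l(s)+s^*s=0 .
\]
So the embeddings $\Oh_2\to A_x$ from \ref{field} remain asymptotically central in
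$\Th_x$, and $\Th_x$ is $\Oh_2$-stable.

Let $E=(\id\otimes\tr)\circ E_0\colon\Th\to B$. We claim that there is a constant
$M$ such that
\begin{equation}\label{gap}
\|E(y^*y)-E(y)^*E(y)\|\le M\max_{k=1,2}\|[y,w_{g_k}]\|^2,\qquad y\in\Th .
\end{equation}
Let $\chi$ be a state on $B$. The state $\chi\circ E$ is invariant under conjugation
by the $w_g$, so conjugation defines a unitary representation of $\Gamma$ on its GNS
space. The sets $\Th v_l^*\hat B$ have zero image in this space. By the defining
relations, the space is the orthogonal direct sum of the closures of
\[
B,\qquad w_gB\quad(g\ne e),\qquad
w_g\cdot\operatorname{span}\bigcup_lBv_l\Th\quad(g\in\Gamma).
\]
The component of $y$ in the first summand is $E(y)$. The other summands are
permuted according to the action of $\Gamma$ on
$\Xi=(\Gamma\setminus\{e\})\sqcup\Gamma$ by conjugation and by left translation,
respectively. Let $\zeta\in\ell^2(\Xi)$ list the norms of the corresponding
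components of $y$. Then
\[
\|\zeta\|^2=\chi\big(E(y^*y)-E(y)^*E(y)\big),\qquad
\|g\zeta-\zeta\|\le\|[y,w_g]\| .
\]
The stabilizers of points of $\Xi$ are cyclic, hence amenable. So $\ell^2(\Xi)$ is
weakly contained in the regular representation of the nonamenable group $\Gamma$,
and has no almost invariant vectors. Thus
$\|\zeta\|^2\le M\max_k\|g_k\zeta-\zeta\|^2$ with $M$ independent of $\chi$ and $y$.
This proves \eqref{gap}.

We have $E(\Th_x)=A_x$. By \ref{fibres}, applying $E$ pointwise gives a conditional
expectation $E\colon\tilde A\to A$, which again satisfies \eqref{gap}. If $\tilde A$
were $\Zh$-stable, there would be an asymptotically central sequence of unital
$^*$-homomorphisms $\psi_m\colon\Zh\to\tilde A$. The unital completely positive
maps $E\circ\psi_m$ would be asymptotically central in $A$, because $E$ is an
$A$-bimodule map. They would be asymptotically multiplicative by \eqref{gap} and
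polarization. By \ref{good}, $A$ would be $\Zh$-stable, contrary to
Proposition~\ref{finite}.
\end{nproof}
\en

\bn\label{main}
\begin{thms}
Let $\Dh$ be a strongly self-absorbing $C^*$-algebra, and let $X$ be a locally
compact, $\sigma$-compact, metrizable space. The following are equivalent.
\begin{enumerate}
\item[a)] Every compact subset of $X$ has property C.
\item[b)] A separable $\Ch_0(X)$-algebra is $\Dh$-stable if and only if all its
fibres are $\Dh$-stable.
\end{enumerate}
If $X$ is compact and does not have property C, then there is a separable unital
continuous field over $X$ which absorbs no strongly self-absorbing $C^*$-algebra,
although its fibres are simple and absorb all of them.
\end{thms}

\begin{nproof}
By \ref{fibres} we may assume that $X$ is compact. Since $\Dh$-stability passes to
quotients, Proposition~\ref{sufficiency} shows that a) implies b). If a) fails,
take the field of Proposition~\ref{simple}. By \ref{ssa}, its $\Oh_2$-stable fibres
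absorb every strongly self-absorbing $C^*$-algebra. The field is not $\Zh$-stable,
so again by \ref{ssa} it absorbs none. In particular b) fails.
\end{nproof}
\en

\end{document}
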